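\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\chr}{\mathrm{char}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\he}{\hat e}
\newcommand{\hd}{\hat d}

\title[Infinite-dimensional axial algebras of every Monster type]
{Infinite-dimensional finitely generated primitive axial algebras of every Monster type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
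The Highwater algebra is an infinite-dimensional $2$-generated primitive axial algebra of Monster
type $(2,\frac12)$, and no other type admits such an algebra. We show that every Monster type
$(\al,\bt)$, over every field of characteristic not $2$, admits an infinite-dimensional simple
primitive axial algebra generated by at most four axes. Three axes suffice when $\al\neq\frac12$
and the characteristic is not $3$, and this is best possible unless $(\al,\bt)=(2,\frac12)$. For
the type $(\frac14,\frac1{32})$ of the Griess algebra we obtain a real $3$-generated example with a
positive definite Frobenius form. We also construct, for every type, a $20$-dimensional algebra
with no Frobenius form.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field of characteristic not $2$, and algebras are commutative but need not be
associative. Fix distinct $\al,\bt\in\F\setminus\{0,1\}$. For an idempotent $a\neq0$ of an
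$\F$-algebra $A$, write $A_\mu$ for the $\mu$-eigenspace of $\ad a\colon v\mapsto av$. We call $a$
a {\it primitive axis of Monster type $(\al,\bt)$} if
\begin{enumerate}
\item[(Ax1)] $A=A_1\oplus A_0\oplus A_\al\oplus A_\bt$ and $A_1=\langle a\rangle$;
\item[(Ax2)] $A_\lm A_\mu$ lies in the sum of the eigenspaces listed in the entry $(\lm,\mu)$ of
Table~\ref{law}.
\end{enumerate}
If moreover $A_\bt=0$, then $a$ is of {\it Jordan type $\al$}. An algebra generated by $k$
primitive axes of Monster type $(\al,\bt)$ is a {\it $k$-generated primitive axial algebra} of that
type. Each axis $a$ gives an automorphism $\tau_a$, its {\it Miyamoto involution}, which negates
$A_\bt$ and fixes the other eigenspaces. A {\it Frobenius form} is a nonzero bilinear form with
$(uv,w)=(u,vw)$ for all $u,v,w$.

\begin{table}[ht]
$$
\begin{array}{|c||c|c|c|c|}
\hline
\star & 1 & 0 & \al & \bt\\ \hline\hline
1 & 1 & & \al & \bt\\ \hline
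0 & & 0 & \al & \bt\\ \hline
\al & \al & \al & 1,0 & \bt\\ \hline
\bt & \bt & \bt & \bt & 1,0,\al\\ \hline
\end{array}
$$
\caption{The fusion law of Monster type $(\al,\bt)$}\label{law}
\end{table}

These notions go back to Hall, Rehren and Shpectorov \cite{HRS,Jordan} and Rehren \cite{R}, who
generalised Ivanov's Majorana algebras \cite{Iv}. The motivating example is the Griess algebra, of
type $(\frac14,\frac1{32})$; see \cite{survey} for a survey.

Finite generation often forces finite dimension. It does so in Jordan type $\eta\ne\frac12$
\cite{Jordan}, and Rehren \cite{R} bounded by $8$ the dimension of a $2$-generated algebra of
Monster type with $\al\notin\{2\bt,4\bt\}$. Franchi, Mainardis and Shpectorov \cite{HW}, and
independently Yabe \cite{Y}, then found the Highwater algebra, which is $2$-generated, of type
$(2,\frac12)$, and infinite-dimensional. It has a cover in characteristic $5$ \cite{FM}, and the
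quotients of both algebras are known \cite{FMM}. The classification of the $2$-generated algebras
was completed by Franchi, Mainardis, McInroy and Turner \cite{FMMT}, and infinite dimension occurs
in it only for $(\al,\bt)=(2,\frac12)$.

Much less is known for more generators. In type $(\frac14,\frac1{32})$, Whybrow \cite{Wh} found an
infinite family of finite-dimensional $3$-generated algebras, and the computer enumeration of
Khasraw, McInroy and Shpectorov \cite{KMS} left $56$ cases undecided. The recent problem list
\cite{GS} notes how few infinite-dimensional axial algebras are available. We know of no earlier
finitely generated primitive one of a Monster type other than $(2,\frac12)$. In this paper we
construct them for all types.

\begin{theorem}\label{main}
Let $\chr(\F)\neq2$ and let $\al,\bt\in\F\setminus\{0,1\}$ be distinct. Put $k=3$ if
$\al\ne\frac12$ and $\chr(\F)\neq3$, and $k=4$ otherwise. Then there is an infinite-dimensional
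simple $k$-generated primitive axial algebra of Monster type $(\al,\bt)$ over $\F$. It can be chosen
to have no Frobenius form and to contain, as a subalgebra, any prescribed commutative $\F$-algebra
of at most countable dimension.
\end{theorem}

Together with \cite{HW} and \cite{FMMT}, this determines the least number of axes generating an
infinite-dimensional algebra whenever $\al\neq\frac12$ and $\chr(\F)\ne3$. That number is two for
$(2,\frac12)$ and three for every other type. If $\al=\frac12$ or $\chr(\F)=3$, it is three or four,
and we do not decide which. The classification \cite{FMMT} is used only for these lower bounds.

Infinite dimension also occurs in the presence of a positive definite form.

\begin{theorem}\label{real}
There is an infinite-dimensional simple $3$-generated real primitive axial algebra of Monster type
$(\frac14,\frac1{32})$ with a positive definite Frobenius form.
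\end{theorem}

Every primitive axial algebra of Jordan type has a Frobenius form \cite{HSS}. McInroy and Shpectorov
conjectured the same for Monster type (see \cite{MS,KMS,survey}, and \cite{MSZ} for a recent
account). The conjecture fails already in finite dimension.

\begin{theorem}\label{noform}
For all $\F$, $\al$ and $\bt$ as in Theorem~\ref{main}, there is a $20$-dimensional $4$-generated
primitive axial algebra of Monster type $(\al,\bt)$ over $\F$ with no Frobenius form.
\end{theorem}

The proofs rest on one observation. The fusion law for $a$ places no restriction on products
involving $A_\bt$, beyond the grading. So, once the axes generate a vector which is a
$\bt$-eigenvector for all of them and which is not reached by multiplying by axes alone, its
products can be chosen almost at will. In Section~\ref{seeds} we show how to obtain such a vector
from an algebra that we call a seed. In Sections~\ref{four} and~\ref{three} we construct seeds on
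four and on three generators.

\section{Seeds and their extensions}\label{seeds}

From now on, ``axis'' means primitive axis of Monster type $(\al,\bt)$. The following criterion is
read off from Table~\ref{law}.

\begin{lemma}\label{criterion}
Let $\tau$ be an automorphism of $A$ with $\tau^2=1$ and eigenspaces $A^+$ and $A^-$. Suppose that
$a$ is a primitive axis of Jordan type $\al$ in $A^+$ and that $\ad a$ acts on $A^-$ as the scalar
$\bt$. Then $a$ is an axis of $A$ and $\tau_a=\tau$.\qed
\end{lemma}

A primitive axis $a$ of Jordan type $\al$ remains one when the algebra is replaced by its direct
product with another algebra $B$, since $B$ joins the $0$-eigenspace. It also remains one when an
identity is adjoined, since $1-a$ joins the $0$-eigenspace and acts as a scalar on each eigenspace.

A set $X$ of axes is {\it closed} if it is invariant under $\tau_x$ for all $x\in X$. As $\tau_x$ is
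a polynomial in $\ad x$, a subalgebra containing a set of axes contains the smallest closed set
containing them, their {\it closure}. A {\it $k$-seed} is an algebra $W$, together with the closure
$X$ of $k$ axes, a nonzero symmetric bilinear form $\theta$ and a linear form $\om$, such that
\begin{enumerate}
\item[(S1)] no proper subspace of $W$ contains $X$ and is invariant under all $\ad x$, $x\in X$;
\item[(S2)] $\theta(x,u)=0$ and $\theta(u^{\tau_x},v^{\tau_x})=-\theta(u,v)$ for all $x\in X$ and
$u,v\in W$;
\item[(S3)] $\om(x)=\bt$ and $\om(u^{\tau_x})=\om(u)$ for all $x\in X$ and $u\in W$.
\end{enumerate}
We use $\theta$ as a cocycle. Extensions of axial algebras by cocycles were studied in the central
case in \cite{KMP}; ours are not central.

Fix a $k$-seed. Let $A=\F1\oplus W\oplus M\oplus B$ be an algebra with product $*$ and identity $1$,
let $m_0\in M$, and suppose that
\begin{enumerate}
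\item[(E1)] $u*v=uv+\theta(u,v)m_0$, \ $u*m=\om(u)m$ \ and \ $u*b=0$ \ for $u,v\in W$, $m\in M$,
$b\in B$;
\item[(E2)] $B*B\subseteq B$, \ $B*M\subseteq M$ \ and \ $M*M\subseteq\F1\oplus B$.
\end{enumerate}

\begin{lemma}\label{extension}
The elements of $X$ are axes of $A$, and the subalgebra of $A$ generated by the $k$ given axes
contains $W$ and $m_0$.
\end{lemma}

\begin{proof}
Let $x\in X$, and let $W^\pm$ be the eigenspaces of $\tau_x$ on $W$. Extend $\tau_x$ to $A$ by
fixing $\F1\oplus B$ and negating $M$. By (S2), (S3), (E1) and (E2), this is an automorphism. Its
$(-1)$-eigenspace is $W^-\oplus M$, on which $x$ acts as $\bt$. By (S2), $\theta$ vanishes on
$W^+\times W^+$, so the fixed subalgebra is the direct product $W^+\times B$ with an identity
adjoined. Hence $x$ is an axis by Lemma~\ref{criterion}.

The subalgebra generated by the $k$ axes contains $X$. Since $x*u=xu$ for $x\in X$ and $u\in W$, it
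contains $W$ by (S1). Therefore it contains $u*v-uv=\theta(u,v)m_0$ for all $u,v\in W$, and
$\theta\ne0$.
\end{proof}

Let $(\cdot,\cdot)$ be a bilinear form on $A$ that associates with $*$, and put $\ell(y)=(1,y)$.
Then $(y,y')=\ell(y*y')$ and $\ell((y*y')*y'')=\ell(y*(y'*y''))$. If $x\in X$ and $x*y=\mu y$ with
$\mu\neq1$, then $(x,y)=(x*x,y)=\mu(x,y)$, and so $(x,y)=0$.

\begin{lemma}\label{zero}
Suppose that $X$ generates $A$, that $m*m=1$ for some $m\in M$, and that $\ell(1)=0$. Then the form
is zero.
\end{lemma}

\begin{proof}
For $x\in X$ we have $(x,x)=\ell(x*(m*m))=\ell((x*m)*m)=\bt\ell(1)=0$. As $x$ is primitive, it lies
in the radical of the form. The radical is an ideal, so it is all of $A$.
\end{proof}

\begin{proposition}\label{small}
If $W$ is a finite-dimensional $k$-seed, then there is a $k$-generated primitive axial algebra of
Monster type $(\al,\bt)$ and dimension $\dim W+2$ with no Frobenius form.
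\end{proposition}

\begin{proof}
Take $B=0$, $M=\F m_0$ and $m_0*m_0=1$. By Lemma~\ref{extension}, $A$ is generated by $k$ axes. For
an associating form we have $\bt\ell(m_0)=(x,m_0)=0$, so $\ell$ vanishes on $W*m_0$. Hence
$$\theta(u,v)\ell(1)=\ell((u*v)*m_0)=\ell(u*(v*m_0))=0$$
for all $u,v\in W$. Thus $\ell(1)=0$, and Lemma~\ref{zero} applies.
\end{proof}

\begin{proposition}\label{large}
Suppose that a $k$-seed exists, and let $C$ be a commutative algebra of at most countable dimension.
Then $C$ embeds in an infinite-dimensional simple $k$-generated primitive axial algebra of Monster
type $(\al,\bt)$ with no Frobenius form.
\end{proposition}

\begin{proof}
Choose a basis $\{c_n\mid n\in N\}$ of $C$ with $N\subseteq\{1,2,\dots\}$, and put $c_n=0$ for
$n\notin N$. Let $B$ be the direct product $\F z\times C$, where $z^2=0$, and let $M$ have basis
$m_0,m_1,\dots$. Complete (E1) by
\begin{align*}
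&z*m_n=m_{n+1}\quad(n\geq0),&&c_n*m_0=m_n,\quad c_n*m_j=0\quad(n\in N,\ j\geq1),\\
&m_0*m_0=z,&&m_0*m_n=c_n,\quad m_n*m_j=\dl_{nj}1\quad(n,j\geq1).
\end{align*}
Then (E2) holds. By Lemma~\ref{extension}, the $k$ axes generate $W$ and $m_0$, then $z$, then all
$m_n$, and finally $C$ and $1$. So they generate $A$.

Since $A$ has an identity, it has a maximal ideal $I$. If $0\neq m\in M$, then $z*m$ is a nonzero
combination of the $m_n$ with $n\ge1$, so some $m_n*(z*m)$ is a nonzero multiple of $1$. Hence
$I\cap M=0$. Multiplication by $m_0$ maps $C$ injectively into $M$, and it maps each $x\in X$ to
$\bt m_0$. So $I\cap C=0$ and $I\cap X=\emptyset$. Thus $A/I$ is simple and infinite-dimensional,
contains a copy of $C$, and is generated by $k$ axes.

A Frobenius form on $A/I$ would lift to one on $A$. But
$$\ell(1)=\ell(m_2*m_2)=\ell((m_1*z)*m_2)=\ell(m_1*(z*m_2))=\ell(m_1*m_3)=0,$$
so there is none by Lemma~\ref{zero}.
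\end{proof}

\section{A seed on four generators}\label{four}

In this section $\F$, $\al$ and $\bt$ are as in Theorem~\ref{main}, with no further restriction. Let
$\Gamma=\Z_2\times\Z_2$, with generators $s_1,s_2$. Let $P$ be the algebra with a basis of six
idempotents $t_\gm$ ($\gm\in\Gamma$), $c_1$, $c_2$, and products
$$t_\gm t_{\gm+s_k}=\tfrac\al2(t_\gm+t_{\gm+s_k}-c_k),\qquad
t_\gm c_k=\tfrac\al2(t_\gm+c_k-t_{\gm+s_k}),\qquad t_\gm t_{\gm+s_1+s_2}=c_1c_2=0.$$
This is the Matsuo algebra of $S_4$, with $c_1=(13)$ and $c_2=(24)$. So $t:=t_0$ is a primitive axis
of Jordan type $\al$ in $P$ \cite{Jordan}, and $P_\al=\langle t_{s_1}-c_1,t_{s_2}-c_2\rangle$. The
group $\Gamma$ acts on $P$ by automorphisms, translating the indices of the $t_\gm$ and fixing the
$c_k$.

Define a second commutative product on $P$ by
$$t_\gm\circ t_\dl=t_{\gm+\dl},\qquad t_\gm\circ c_k=c_k,\qquad c_k\circ c_k=\tfrac2\al c_k,\qquad
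c_1\circ c_2=0.$$
Define linear maps $p\colon P\to P$ and $\ep\colon P\to\F$ by $p(t_\gm)=t$, $p(c_k)=\frac2\al c_k$,
$\ep(t_\gm)=1$ and $\ep(c_k)=0$. For $y\in P$ put
$$\Phi_y=\ad p(y)+\ep(y)(1-\ad t).$$
Thus $\Phi_{t_\gm}=1$ and $\Phi_{c_k}=\frac2\al\ad c_k$, and $\Phi_yt=t\,p(y)$ for all $y$.

\begin{lemma}\label{P}
For all $y,z\in P$:
\begin{enumerate}
\item[\rm(a)] $p(\Phi_zy)=p(z\circ y)$, and $\Phi_zy=z\circ y$ if $z\in P_\al$;
\item[\rm(b)] $t\,p(yz)=t(y\circ z)$;
\item[\rm(c)] $t\big(p(y\circ z)+p(y)p(z)\big)=t\big(\Phi_yp(z)+\Phi_zp(y)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check these on basis vectors.

(a) The first claim is clear unless $z=c_k$ and $y=t_\gm$. In that case
$\Phi_zy=t_\gm+c_k-t_{\gm+s_k}$ and $z\circ y=c_k$, which have the same image under $p$. For
$z=t_{s_k}-c_k$, both $\Phi_z$ and $y\mapsto z\circ y$ send $t_\gm$ to $t_{\gm+s_k}-c_k$, send $c_k$
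to $(1-\frac2\al)c_k$, and fix $c_{3-k}$.

(b) If one of $y,z$ is $c_k$, then $p(yz)=y\circ z$. Let $y=t_\gm$ and $z=t_\dl$. Both sides are $t$
if $\gm=\dl$, and both are $0$ if $\gm+\dl=s_1+s_2$. If $\gm+\dl=s_k$, the left side is
$t(\al t-c_k)=tt_{s_k}$.

(c) For $(y,z)=(t_\gm,t_\dl)$, $(t_\gm,c_k)$ and $(c_k,c_l)$, the two brackets both equal $2t$,
$p(c_k)+t\,p(c_k)$ and $2p(c_k)p(c_l)$, respectively.
\end{proof}

Let $W_{18}=P^{(1)}\oplus P^{(2)}\oplus P^{(3)}$ be the sum of three copies of $P$. For
$\{i,j,l\}=\{1,2,3\}$ set
\begin{equation}\label{prod18}
y^{(i)}z^{(i)}=(yz)^{(i)},\qquad
y^{(i)}z^{(j)}=\tfrac\bt2\big((\Phi_zy)^{(i)}+(\Phi_yz)^{(j)}-(y\circ z)^{(l)}\big).
\end{equation}
The permutations of the superscripts are automorphisms. So is each triple
$(\gm_1,\gm_2,\gm_3)\in\Gamma^3$ with sum $0$, acting on $P^{(i)}$ as $\gm_i$. These automorphisms
permute the set $X$ of the twelve vectors $t_\gm^{(i)}$ transitively. For
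$(\al,\bt)=(\frac14,\frac1{32})$, the nine vectors $t_0^{(i)},t_{s_1}^{(i)},c_1^{(i)}$ span one of
the Majorana algebras for $S_4$ found in \cite{IPSS}.

\begin{proposition}\label{seed4}
The algebra $W_{18}$ is a $4$-seed.
\end{proposition}

\begin{proof}
Identify $P^{(1)}$ with $P$. Let $\tau$ swap the superscripts $2$ and $3$, and put
$y^\pm=y^{(2)}\pm y^{(3)}$. By (\ref{prod18}), $ty^-=\bt y^-$ and
\begin{align}
zy^+&=\bt\Phi_yz+\tfrac\bt2(\Phi_zy-z\circ y)^+,\label{zy}\\
y^+z^+&=(yz)^++\tfrac\bt2(\Phi_zy+\Phi_yz)^+-\bt\,y\circ z\label{yz}
\end{align}
for $y,z\in P$. In particular $ty^+=\bt t\,p(y)$, so $t$ annihilates $\tilde y:=y^+-\bt p(y)$. Hence
the eigenspaces of $t$ in the fixed subalgebra of $\tau$ are $\langle t\rangle$, $P_0\oplus\tilde P$
and $P_\al$, where $\tilde P=\{\tilde y\mid y\in P\}$.

By (\ref{zy}) and Lemma~\ref{P}(a),
$$z\tilde y=\bt\ep(y)(z-tz)+\tfrac\bt2\tilde v,\qquad\text{where } v=\Phi_zy-z\circ y,$$
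and $v=0$ if $z\in P_\al$. So $P_0\tilde P\subseteq P_0\oplus\tilde P$ and
$P_\al\tilde P\subseteq P_\al$. Next, (\ref{zy}), (\ref{yz}) and Lemma~\ref{P}(a) give
$$t(\tilde y\tilde z)=\bt\,t\big(p(yz)-y\circ z\big)
+\bt^2\,t\big(p(y\circ z)-\Phi_yp(z)-\Phi_zp(y)+p(y)p(z)\big),$$
which is zero by Lemma~\ref{P}(b) and (c). Therefore $t$ is of Jordan type $\al$ in the fixed
subalgebra. By Lemma~\ref{criterion} and transitivity, all elements of $X$ are axes.

The Miyamoto involution of $t_\gm^{(i)}$ fixes $P^{(i)}$, swaps $t_\dl^{(j)}$ with
$t_{\gm+\dl}^{(l)}$, and swaps $c_k^{(j)}$ with $c_k^{(l)}$. It follows that $X$ is the closure of
$t_0^{(1)}$, $t_0^{(2)}$, $t_{s_1}^{(2)}$ and $t_{s_2}^{(2)}$. The space $W_{18}$ is spanned by $X$
and the products of two elements of $X$, so (S1) holds.

Let $\chi\colon\Z_3\to\F$ take the values $0,1,-1$ at $0,1,2$. Put
$$\theta(c_1^{(i)},c_2^{(j)})=\theta(c_2^{(j)},c_1^{(i)})=\chi(j-i),$$
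and let $\theta$ vanish on all other pairs of basis vectors. A transposition of the superscripts
negates $j-i$ modulo $3$, which gives (S2). For (S3), take $\om(t_\gm^{(i)})=\bt$ and
$\om(c_k^{(i)})=0$.
\end{proof}

Theorem~\ref{noform} now follows from Propositions~\ref{small} and~\ref{seed4}.

\section{A seed on three generators}\label{three}

The second seed has nine axes, indexed by the affine plane $\Z_3^2$. The horizontal and vertical
lines generate copies of Rehren's algebra $3A(\al,\bt)$ \cite{R}, and the other lines generate copies
of $3C(\bt)$. We first work over $K=\Q(\al,\bt)$, with $\al$ and $\bt$ indeterminates, and specialise
at the end. Put
\begin{gather*}
\nu=\frac{\al(3\al-\bt-1)}{4(2\al-1)},\qquad \kappa=2(1-2\al)\nu=\tfrac\al2(1+\bt-3\al),\\
\gm=(1-\al)\nu^2,\qquad \ep=2(1-\al)\nu-\tfrac12(\al+\bt)(1+4\bt).
\end{gather*}

Let $W$ be the $19$-dimensional space spanned by $a_{ij},e_i,d_j,f_i,g_j$ for $i,j\in\Z_3$, subject
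only to $\sum f_i=\sum g_j=0$. Let $U$ be the span of the $a_{ij}$, $e_i$ and $d_j$. The group
$H=S_3\wr C_2$ acts on $W$. One factor $S_3$ permutes the indices $i$, the other permutes the indices
$j$, and an involution $\varphi$ interchanges $a_{ij}$ with $a_{ji}$, $e_i$ with $d_i$, and $f_i$
with $g_i$. Write
\begin{gather*}
R_i=\textstyle\sum_ja_{ij},\qquad \bar a=\sum R_i,\qquad \bar e=\sum e_i,\qquad \bar d=\sum d_j,\\
w_{ij}=\al(e_i+d_j)+\kappa a_{ij},\qquad E=\bar e+\bar d-\tfrac12(\al+\bt)\bar a.
\end{gather*}

We define an $H$-equivariant product $U\times W\to W$, commutative on $U\times U$, by the following
rules and their images under $\varphi$. Here $\{i,i',i''\}=\Z_3$.
\begin{enumerate}
\item[(W1)] $a_p^2=a_p$, and $a_pa_q=\frac\bt2(a_p+a_q-a_{-p-q})+s$ for distinct $p,q\in\Z_3^2$,
where $s=e_i$ if $p$ and $q$ both have first coordinate $i$, $s=d_j$ if they both have second
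coordinate $j$, and $s=0$ otherwise;\smallskip
\item[(W2)] $a_{ij}e_i=\al e_i+(1-\al)\nu a_{ij}$ \ and \
$a_{ij}e_{i'}=\frac\bt2(e_i+e_{i'}-e_{i''})+f_i-g_j$;\smallskip
\item[(W3)] $a_{ij}f_i=\frac\al2(f_i-g_j)-\frac\nu3w_{ij}$ \ and \
$a_{ij}(f_{i'}-f_{i''})=\bt(f_{i'}-f_{i''})$;\smallskip
\item[(W4)] $e_i^2=\frac12\al(1-\al)\nu R_i+(3\al-1)\nu e_i$ \ and \
$e_id_j=\frac\nu2w_{ij}-\frac{3\al}4(f_i+g_j)$;\smallskip
\item[(W5)] $e_ie_{i'}=\frac12(Q_i+Q_{i'}-Q_{i''})$, where
$$Q_i=\tfrac\nu2\big(\bt(1-\al)-\kappa\big)R_i+\big(\nu(1-\tfrac{5\al}2)-\tfrac{\bt\kappa}\al\big)e_i
-\tfrac{\al\nu}2\bar d+\tfrac34(\al-2\bt)f_i;$$
\item[(W6)] $e_if_i=\frac\al2\big(\nu+\frac38(\al-2\bt)\big)f_i
+\frac{\al\nu}4\big((1-\frac{5\al}2)e_i-\frac\al2\bar d+\frac\nu3(8\al-5)R_i\big)$;\smallskip
\item[(W7)] $e_ig_j=\frac\al2\big(\nu-\frac38(\al-2\bt)\big)g_j
+\frac{\al\nu}4\big(\frac\al2(\bar d-3d_j)+\frac\nu3(4\al-1)(3a_{ij}-R_i)\big)$;\smallskip
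\item[(W8)] $e_if_{i'}=\frac12(e_{i''}f_{i''}-e_if_i-e_{i'}f_{i'})+\frac13(F_{i'}-F_{i''})$, where
$$F_i=\ep f_i+\tfrac12(\al+\bt)\bar af_i-\bar df_i.$$
\end{enumerate}
These rules respect the relations $\sum f_i=\sum g_j=0$. Since $\sum F_i=0$, rule (W8) gives
$\bar ef_i=F_i$, that is, $Ef_i=\ep f_i$. The products among the $f_i$ and $g_j$ will be supplied in
Lemma~\ref{complete}.

Let $t=a_{00}$. Let $\tau\in H$ negate both indices, and let $W^\pm$ be its eigenspaces. We omit the
subscript $0$ from $e_0,d_0,f_0,g_0$ and set
\begin{gather*}
x=a_{01}+a_{02},\quad x'=a_{10}+a_{20},\quad x_+=a_{11}+a_{22},\quad x_-=a_{12}+a_{21},\\
e^*=e_1+e_2,\quad d^*=d_1+d_2,\quad \he=e-\nu t,\quad \hd=d-\nu t,\quad r=f-g,\quad h=f+g.
\end{gather*}
These ten vectors and $t$ form a basis of $W^+$. By (W1)--(W3), $t$ acts as $\bt$ on $W^-$, and
\begin{gather*}
tx=\bt t+2e,\qquad tx_\pm=\bt t,\qquad t\he=\al\he,\\
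te^*=\bt e+2r,\qquad tr=\al r,\qquad th=-\tfrac{2\nu}3w_{00}.
\end{gather*}
Applying $\varphi$ gives the remaining products with $t$. Hence
$W^+=\langle t\rangle\oplus W_0\oplus W_\al$, where $W_\al=\langle\he,\hd,r\rangle$. For $y\in W^+$,
let $\lm(y)t$ and $y_\al$ be the components of $y$ in $\langle t\rangle$ and $W_\al$, so that
$ty=\lm(y)t+\al y_\al$. They are listed in Table~\ref{parts}. We also find that $tE=\ep t$, and so
$a_pE=\ep a_p$ for all $p$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{|c||c|c|c|c|c|c|}
\hline
y & x & x' & x_\pm & e^* & d^* & h\\ \hline\hline
\lm(y) & \bt+2\nu & \bt+2\nu & \bt & \bt\nu & \bt\nu & -\frac43\gm\\ \hline
y_\al & \frac2\al\he & \frac2\al\hd & 0 & \frac1\al(\bt\he+2r) & \frac1\al(\bt\hd-2r)
& -\frac{2\nu}3(\he+\hd)\\ \hline
\end{array}
$$
\caption{Components with respect to $t$}\label{parts}
\end{table}

Let $\sg$ be the involution $y\mapsto y-2y_\al$ of $W^+$. We aim to show that $\sg$ is an
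automorphism. The next lemma contains the main computation.

\begin{lemma}\label{key}
On $W^+$ we have $\ad(x^\sg)=\sg(\ad x)\sg$.
\end{lemma}

\begin{proof}
Since $x^\sg=x-\frac4\al\he$, the claim is that
\begin{equation}\label{star}
\he y=\tfrac\al2\big((xy)_\al+xy_\al-2(xy_\al)_\al\big)\qquad\text{for all }y\in W^+.
\end{equation}
Put $Z=w_{01}+w_{02}=2\al e+\al d^*+\kappa x$. The middle column of Table~\ref{xtable} comes from
(W1)--(W3). The last column then comes from Table~\ref{parts}, which gives
$$f_\al=-\tfrac\nu3(\he+\hd)+\tfrac12r,\qquad g_\al=-\tfrac\nu3(\he+\hd)-\tfrac12r,\qquad
Z_\al=(1-\al+\bt)\he+\bt\hd-2r.$$

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.45}
$$
\begin{array}{|c||l|l|}
\hline
y & xy & (xy)_\al\\ \hline\hline
t & \bt t+2e & 2\he\\ \hline
x & (1+\bt)x-\bt t+2e & \frac2\al(1+\al+\bt)\he\\ \hline
x' & \bt(x+x')-\frac\bt2(x_++x_-) & \frac{2\bt}\al(\he+\hd)\\ \hline
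x_\pm & \bt(x+x_\pm)-\frac\bt2(x'+x_\mp)+d^* & \frac2\al(\bt\he-r)\\ \hline
e^* & 2\bt e+4f+2g & 2(\bt-\nu)\he-2\nu\hd+r\\ \hline
d^* & (\al+\bt)d^*+(1-\al)\nu x-\bt d-2f-g &
\frac1\al\big((2-\al)\nu\he+(\bt^2+\al\nu)\hd-(\frac{5\al}2+2\bt)r\big)\\ \hline
\he & 2(\al-\nu)e+(1-\al)\nu x-\bt\nu t & \frac12(1+\al+\bt)\he\\ \hline
\hd & \bt\hd-2\nu e-2f-g & -\nu\he+(\bt+\nu)\hd-\frac12r\\ \hline
r & \frac\al4(2f+g)-\frac{3\bt}2g-\frac\nu2Z &
\frac\nu4(\al-2)\he-\frac{\al\nu}4\hd+(\frac\al8+\frac{3\bt}4+\nu)r\\ \hline
h & \frac{3\al}4(2f+g)+\frac{3\bt}2g-\frac\nu6Z &
-\frac\nu{12}(7\al+8\bt+2)\he-\frac\nu{12}(9\al+8\bt)\hd\\
 & & \qquad{}+(\frac{3\al}8-\frac{3\bt}4+\frac\nu3)r\\ \hline
\end{array}
$$
\caption{Multiplication by $x$ on $W^+$}\label{xtable}
\end{table}

On the other hand, (W2)--(W7) give $\he y=ey-\nu ty$ as follows:
\begin{align*}
\he t&=\al\he,\qquad \he x=2(\al-\nu)e+(1-\al)\nu x-\bt\nu t,\\
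\he x'&=\bt\he-2\nu d-f-2g,\qquad \he x_\pm=\bt\he-r,\\
\he e^*&=Q_0-\bt\nu e-2\nu r,\qquad
\he d^*=\tfrac\nu2Z-\tfrac{3\al}4(2f-g)-\bt\nu d+2\nu r,\\
\he\he&=\tfrac12\al(1-\al)\nu x+(\al-1)\nu e+\tfrac{\al\nu}4(1+\al-\bt)t,\qquad
\he\hd=-\tfrac{\al\nu}2(e+d)-\tfrac{3\al}4h,\\
\he r&=\tfrac\al2\big(\tfrac38(\al-2\bt)h-\nu r\big)
+\tfrac{\al\nu}2\big((\tfrac12-\tfrac{5\al}4)e+\tfrac\al4d-\tfrac\al2d^*-\tfrac\nu2t
-\tfrac\kappa2x\big),\\
\he h&=\tfrac\al2\big(\tfrac38(\al-2\bt)r+\nu h\big)
+\tfrac{\al\nu}2\big((\tfrac12-\tfrac{5\al}4+\tfrac{4\nu}3)e+(\tfrac{4\nu}3-\tfrac{3\al}4)d\\
&\hspace{13em}+\tfrac\nu6(4\al+4\bt-3)t-\tfrac{2\nu}3(1-\al)x\big).
\end{align*}
For each basis vector $y$, the right side of (\ref{star}) is a combination of the row of $y$ and the
rows of $\he$, $\hd$ and $r$ in Table~\ref{xtable}, with the coefficients of $y_\al$ taken from
Table~\ref{parts}. Substituting gives the values just listed. The only relation among $\al$, $\bt$
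and $\nu$ that is needed is the equality of the two expressions for $\kappa$.
\end{proof}

Taking $y=E$ in (\ref{star}), where $E_\al=0$ and $xE=\ep x$, gives $\he E=\ep\he$, and so
$eE=\ep e$. As $E$ is fixed by $H$, we conclude that $E$ acts on all of $W$ as the scalar $\ep$.

Next we define an $H$-invariant symmetric bilinear form on $W$. Put $(a_p,a_p)=1$. For $p\ne q$, put
$(a_p,a_q)=\frac\bt2+\nu$ if $p$ and $q$ have a common coordinate, and $(a_p,a_q)=\frac\bt2$
otherwise. The other values are determined by
\begin{align*}
(a_{ij},e_i)&=\nu, & (a_{ij},e_{i'})&=\tfrac{\bt\nu}2, & (a_{ij},f_i)&=-\tfrac23\gm,\\
(e_i,e_i)&=\al\nu(1-\tfrac\bt2)+\gm, & (e_i,e_{i'})&=\tfrac{\bt\nu}2(1-\tfrac\bt2)-\gm, &
(e_i,d_j)&=\gm,\\
(e_i,f_i)&=-\al\gm, & (f_i,f_i)&=\tfrac14\al(\al+\bt)\gm, & (e_i,g_j)&=(f_i,g_j)=0,
\end{align*}
and by $(y_i,f_{i'})=-\frac12(y_i,f_i)$ for $y_i=a_{ij}$, $e_i$ or $f_i$.

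\begin{lemma}\label{definite}
At $(\al,\bt)=(\frac14,\frac1{32})$ the form is positive definite. In particular, it is
nondegenerate over $K$.
\end{lemma}

\begin{proof}
Here $\nu=\frac9{256}$. Under the translations of $\Z_3^2$, the space splits into five mutually
orthogonal isotypic components. Two of them are planes inside the span of the $a_p$. On these the
form is $1-\frac\bt2-2\nu>0$ times the form for which the $a_p$ are orthonormal.

The fixed component is spanned by $\bar a$, $\bar e+\bar d$ and $\bar e-\bar d$. The last vector is
orthogonal to the other two and has norm $\frac{117}4\nu^2$. The remaining two components are
interchanged by $\varphi$. One of them is spanned by the differences of the $R_i$, of the $e_i$ and
of the $f_i$, and so is a sum of three copies of the standard module for $S_3$. It therefore suffices
to compute the Gram matrices of
$$\tfrac89\bar a,\ \tfrac2{3\nu}(\bar e+\bar d)\qquad\text{and of}\qquad
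\tfrac{16}3(R_0-R_1),\ \tfrac4\nu(e_0-e_1),\ \tfrac3{16\gm}(f_0-f_1).$$
They are
$$\begin{pmatrix}9&11\\11&25\end{pmatrix}\qquad\text{and}\qquad
2\begin{pmatrix}87&63&-3\\63&129&-8\\-3&-8&1\end{pmatrix},$$
and both are positive definite.
\end{proof}

\begin{lemma}\label{adjoint}
For every $u\in U$, the operator $\ad u$ is self-adjoint on $W$.
\end{lemma}

\begin{proof}
We start with $t$. Clearly $W^+\perp W^-$, and $(t,y)=\lm(y)$ for $y\in W^+$. With
$\mu=1-\frac\bt2-\nu$, the definition of the form gives
\begin{gather*}
(\he,\he)=\al\nu\mu,\quad(\he,\hd)=-\al\nu^2,\quad(\he,r)=-\al\gm,\quad
(r,r)=\tfrac12\al(\al+\bt)\gm,\\
(\he,x)=2\nu\mu,\quad(\he,x')=-2\nu^2,\quad(\he,e^*)=\bt\nu\mu-2\gm,\quad
(\he,d^*)=2\gm-\bt\nu^2,\\
(\he,h)=(\tfrac{4\nu}3-\al)\gm,\quad(r,x)=-2\gm,\quad(r,e^*)=\al\gm,\quad
(\he,x_\pm)=(r,x_\pm)=(r,h)=0.
\end{gather*}
Comparing with Table~\ref{parts} and applying $\varphi$, we see that $(v,y)=(v,y_\al)$ for all
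$v\in W_\al$ and $y\in W^+$. (The definition of $\nu$ is used for the pair $\he,h$.) Hence
$(ty,y')=\lm(y)\lm(y')+\al(y_\al,y'_\al)$, which is symmetric in $y,y'\in W^+$. So $\ad t$ is
self-adjoint, and so is every $\ad a_p$. It also follows that $\sg$ is self-adjoint on $W^+$.

Now consider the alternating forms $b_i(y,z)=(e_iy,z)-(y,e_iz)$. By Lemma~\ref{key}, $b_0$ vanishes
on $W^+\times W^+$. As $b_0$ is $\tau$-invariant, $W^+$ lies in its radical. The three reflections
of the plane in the points $(0,j)$ generate a group $S_3$ fixing $e_0$. So the radical of $b_0$
contains the fixed spaces of all three reflections, and hence the trivial and standard isotypic
components for this group. The sign component is spanned by the vectors $y_1-y_2$, where $y_i$
stands for $R_i$, $e_i$ or $f_i$.

Take two such vectors and put $b=b_0(y_1-y_2,z_1-z_2)$. Modulo the radical of $b_1$, which contains
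$y_1$ and $y_0+y_2$, we have $y_1-y_2\equiv\frac12(y_0-y_2)$, and likewise for $z$. So
$b_1(y_1-y_2,z_1-z_2)=\frac14b$, and the same holds for $b_2$. Thus $b_0+b_1+b_2$ takes the value
$\frac32b$ on this pair. But $b_0+b_1+b_2$ is the alternating form attached to
$$\bar e=E-\bar d+\tfrac12(\al+\bt)\bar a.$$
The forms attached to $E$ and $\bar a$ are zero. The vector $y_1-y_2$ lies in the standard component
for the group generated by the reflections in the points $(0,j),(1,j),(2,j)$, so it lies in the
radical of the form attached to each $d_j$. Therefore $b=0$. Hence $b_0=0$, and the lemma follows by
applying $H$.
\end{proof}

\begin{lemma}\label{complete}
The product extends to a commutative $H$-equivariant product on $W$ for which the form is a Frobenius
form and every $a_p$ is an axis.
\end{lemma}

\begin{proof}
By Lemma~\ref{adjoint} and commutativity on $U\times U$, there is a unique symmetric trilinear form
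$T_0$ on $W$ that satisfies $T_0(u,y,z)=(uy,z)$ for $u\in U$ and vanishes when all three arguments
lie in $\langle f_i,g_j\rangle$. It is $H$-invariant. Let $\xi_i$ be the linear form with
$\xi_i(f_i)=2$ and $\xi_i(f_{i'})=-1$ which vanishes on $U$ and on the $g_j$. Let $T_1$ be the sum of
the three trilinear forms $\xi_i^{\otimes3}$ and their images under $\varphi$. For any $c\in K$, put
$T=T_0+cT_1$. By Lemma~\ref{definite}, the rule $(yy',y'')=T(y,y',y'')$ defines a commutative
$H$-equivariant product that extends the given one and associates with the form.

We choose $c$ so that the symmetric trilinear form
$$\Delta(y,y',y'')=T(y,y',y'')-T(y^\sg,y'^\sg,y''^\sg)$$
on $W^+$ vanishes. Its radical $N$ is invariant under $\sg$ and $\varphi$. A vector $y$ lies in $N$
exactly when $\ad(y^\sg)=\sg(\ad y)\sg$ on $W^+$. Clearly $t,E\in N$. By Lemma~\ref{key}, $x\in N$,
and hence $\he,x',\hd\in N$. By (W2) and (W3),
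$$x_\pm\he=\bt\he-r,\qquad x_\pm\hd=\bt\hd+r,\qquad x_\pm r=\tfrac12(\al+3\bt)r.$$
So the self-adjoint operators $\ad x_\pm$ preserve $W_\al$ and therefore commute with $\sg$. As $\sg$
fixes $x_\pm$, we get $x_\pm\in N$.

Let $D=\bar e-\bar d$. Then $\lm(D)=0$ and $\al D_\al=(\al+\bt)(\he-\hd)+4r$. Let $D_0$ and $h_0$ be
the components of $D$ and $h$ in $W_0$. Modulo $N$, the space $W^+$ is spanned by $r$, $D_0$ and
$h_0$. The map $\sg$ negates $r$ and fixes $D_0$ and $h_0$, while $\varphi$ negates $r$ and $D_0$ and
fixes $h_0$. So $\Delta$ vanishes on a triple of these vectors unless $r$ occurs an odd number of
times and $r$ and $D_0$ together occur an even number of times. This leaves only
$\Delta(r,D_0,h_0)=2T(r,D_0,h_0)$. Modulo $U$ we have $D_0\equiv-\frac4\al r$ and $h_0\equiv h$, so
$$T_1(r,D_0,h_0)=-\tfrac4\al T_1(r,r,h)=-\tfrac{48}\al\neq0.$$
Hence there is a value of $c$ for which $\Delta=0$.

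For this value, the isometry $\sg$ is an automorphism of $W^+$. Moreover $W_0W_0\subseteq W_0$,
because $\lm(yy')=(t,yy')=(ty,y')=0$ for $y,y'\in W_0$. Thus $t$ is of Jordan type $\al$ in $W^+$.
Now apply Lemma~\ref{criterion} and the transitivity of $H$ on the $a_p$.
\end{proof}

\begin{proposition}\label{seed3}
If $\chr(\F)\neq2,3$ and $\al\neq\frac12$, then there is a $19$-dimensional $3$-seed $W_{19}$ over
$\F$. For $\F=\R$ and $(\al,\bt)=(\frac14,\frac1{32})$, it has a positive definite Frobenius form
that is invariant under the Miyamoto involutions.
\end{proposition}

\begin{proof}
Consider the subring $\mathcal R=\Z[\frac16,\al,\bt,\al^{-1},(2\al-1)^{-1}]$ of $K$, and let
$\Lambda$ be the $\mathcal R$-span of the $a_{ij},e_i,d_j,f_i,g_j$. By Table~\ref{parts}, $\Lambda$ is
the direct sum of its intersections with the four eigenspaces of $t$.

We claim that $\Lambda$ is closed under multiplication. The products in (W1)--(W8) lie in $\Lambda$.
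Since $\sg$ is an automorphism, $\ad D_\al=\frac12(\ad D-\sg(\ad D)\sg)$ on $W^+$, and this operator
preserves $\Lambda\cap W^+$. By the formula for $D_\al$, so does $\ad r$. Hence
$f_0^2-f_0g_0\in\Lambda$. Applying $H$ gives $f_i^2-f_ig_j\in\Lambda$ for all $i$ and $j$. Summing
over $j$ gives $f_i^2\in\Lambda$, and then $f_ig_j\in\Lambda$. Finally
$2f_if_{i'}=f_{i''}^2-f_i^2-f_{i'}^2$, and $\varphi$ deals with the products of the $g_j$.

Map $\mathcal R$ to $\F$ by sending $\al$ and $\bt$ to their given values, and put
$W_{19}=\Lambda\otimes_{\mathcal R}\F$. The eigenspace decomposition of $t$, the fusion law, the form
and the action of $H$ all pass to $W_{19}$. So $X=\{a_p\}$ consists of axes, and $\tau_{a_p}$ is the
element of $H$ induced by $q\mapsto-p-q$. Hence $X$ is the closure of $a_{00}$, $a_{01}$ and
$a_{10}$.

A subspace containing $X$ and invariant under all $\ad a_p$ contains the $e_i$ and $d_j$ by (W1), and
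the $f_i-g_j$ by (W2). Since $3f_i=\sum_j(f_i-g_j)$, condition (S1) follows. With $\chi$ as in
Section~\ref{four}, put $\theta(e_i,f_l)=\theta(f_l,e_i)=\chi(l-i)$, and let $\theta$ vanish on all
other pairs of spanning vectors. This respects $\sum f_l=0$. It satisfies (S2) because each
$\tau_{a_p}$ negates $l-i$. For (S3), let $\om(a_p)=\bt$, and let $\om$ vanish on the other spanning
vectors. The last assertion follows from Lemmas~\ref{definite} and~\ref{complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{large} to $W_{19}$ if $k=3$, and to $W_{18}$ if $k=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Let $W=W_{19}$, taken over $\R$ with $(\al,\bt)=(\frac14,\frac1{32})$. Define $\Theta\colon W\to W$
and $w\in W$ by $(\Theta u,v)=\theta(u,v)$ and $(w,u)=\om(u)$. Let $B=z\R[z]$, with the usual product
of polynomials and the form $(b,b')=\int_0^1bb'\,dz$. Let $A$ be the orthogonal sum
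$W\oplus\R m\oplus B$, where $(m,m)=1$. For $u,v\in W$ and $b,b'\in B$ set
\begin{align*}
u*v&=uv+\theta(u,v)m, & u*m&=\om(u)m+\Theta u, & u*b&=0,\\
m*m&=w+z, & b*m&=(b,z)m, & b*b'&=bb'.
\end{align*}
By construction $(y*y',y'')$ is symmetric in its three arguments, so the form on $A$ is a positive
definite Frobenius form.

Let $a\in X$. By (S2) and (S3), $\Theta a=0$, the map $\Theta$ anticommutes with $\tau_a$, and
$\tau_a$ fixes $w$. So $\tau_a$ extends to an automorphism of $A$ that negates $m$ and fixes $B$. Its
fixed subalgebra is the direct product of $B$ and the fixed subalgebra in $W$, and $a*m=\bt m$. By
Lemma~\ref{criterion}, $a$ is an axis. As in Lemma~\ref{extension}, three axes generate $W$ and $m$.
They then generate $z=m*m-w$, and hence all of $A$.

Finally, let $I\ne0$ be an ideal. Then $I^\perp$ is a proper ideal, so some $a\in X$ is not
orthogonal to $I$. Thus some element of $I$ has a nonzero component in $A_1(a)$, and so $a\in I$. No
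two elements of $X$ are orthogonal, so the same argument gives $X\subseteq I$. Hence $I=A$.
\end{proof}

\section{Discussion}

We close with three questions. The first concerns the cases in which Theorem~\ref{main} is not known
to be sharp. The seed $W_{19}$ requires division by $3$ and by $2\al-1$. The second restriction is
inherited from $3A(\al,\bt)$, so a different construction would be needed to remove it.

\begin{question}
Suppose that $\al=\frac12$ or $\chr(\F)=3$. For which parameters is there an infinite-dimensional
$3$-generated primitive axial algebra of Monster type $(\al,\bt)$?
\end{question}

In the language of \cite{KMS}, the algebra of Theorem~\ref{real} has Miyamoto group $3^2{:}2$, nine
axes and shape $(3A)^2(3C)^2$. So a finite Miyamoto group and a positive definite form together do
not force finite dimension. A Majorana algebra must also satisfy Norton's inequality
$(u^2,v^2)\geq(uv,uv)$, which we do not claim for our example.

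\begin{question}
Is every finitely generated Majorana algebra finite-dimensional?
\end{question}

Taking $C$ to be a free commutative algebra in Proposition~\ref{large} shows that the finitely
generated algebras of a given Monster type satisfy no common polynomial identity beyond
commutativity. All of this freedom, however, lies outside the finite-dimensional subspace obtained
from the axes by repeated multiplication by axes. The Highwater algebra, by contrast, is spanned by
such products.

\begin{question}
Let $(\al,\bt)\neq(2,\frac12)$, and let $A$ be a primitive axial algebra of Monster type $(\al,\bt)$
generated by a finite closed set $X$ of axes. Is the span of the products
$x_1(x_2(\cdots(x_{n-1}x_n)\cdots))$, with $x_i\in X$, always finite-dimensional?
\end{question}

\end{document}
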